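# Lifting local sections of arithmetic fundamental groups of $p$-adic curves: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth affinoid curve, or a formal germ of a curve, over a $p$-adic field. Saïdi proved that every section of $\pi_1(X)$ lifts to the cuspidally abelian Galois group, and that the section it induces on a hyperbolic compactification is uniformly orthogonal to Pic. We give a short proof. Kummer theory and Tate duality reduce the theorem to the finiteness of Picard groups. We prove this finiteness, for affinoids and for germs, by a compactness argument on matrices, without resolution of singularities.

**Contents**

§0. Introduction/Main results
§1. Geometrically abelian Galois groups
§2. Cuspidally abelian liftings of sections
§3. Picard groups of affinoids and formal germs

## §0. Introduction/Main results

The $p$-adic section conjecture says that, for a proper hyperbolic curve $Y$ over a finite extension $k$ of $\mathbb Q_p$, all sections of $\pi_1(Y)\to G_k$ come from rational points. The paper [Saïdi] studies the **local** sections. These factor through $\pi_1(X)$, where $X$ is an affinoid or a formal germ of $Y$.

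Let $X$ be a smooth affinoid $k$-curve or a formal $p$-adic germ, geometrically connected in either case (cf. Notations). Write $G_X$ for the absolute Galois group of its function field, and put
$$\mathcal H_X=\operatorname{Ker}[G_X\twoheadrightarrow\pi_1(X)],\qquad G_X^{(\mathrm{c\text{-}ab})}=G_X/\overline{[\mathcal H_X,\mathcal H_X]}.$$
The main theorem of [Saïdi] is the following. We keep the lettering of that paper.

**Theorem A (Saïdi).** *Let $s$ be a section of $\pi_1(X)\to G_k$.*

*(i) The section $s$ lifts to a section of $G_X^{(\mathrm{c\text{-}ab})}\to G_k$. The liftings, modulo conjugation by $\mathcal H_X^{\rm ab}$, form a torsor under $H^1(G_k,\mathcal H_X^{\rm ab})$.*

*(ii) If $Y$ is a hyperbolic $k$-compactification of $X$, then the induced section $s_Y:G_k\to\pi_1(Y)$ is uniformly orthogonal to* Pic.

We also reprove its consequence for the index, and its key ingredient.

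**Theorem B (Saïdi).** *If $\pi_1(X)\to G_k$ has a section, then every $k$-compactification of $X$ has index $1$.*

**Theorem D.** *The group $\operatorname{Pic}(X)$ is finite.*

For affinoids, Theorem D is proved in [Saïdi], §4, using resolution of singularities, intersection theory and Grothendieck's existence theorem. For germs it is [Saïdi2], Proposition 5.4, which rests on a result of S. Saito.

To get from there to Theorem A, [Saïdi] compactifies germs, using Epp's theorem, Artin approximation, Katz–Gabber covers and formal patching. It then constructs hyperbolic neighbourhoods from structure theorems for $\pi_1(X)$, computes the cuspidally central fundamental groups of open subsets of $X$, and identifies their extension classes with Chern classes. Part (ii) is deduced from the cuspidalisation theorem of [Saïdi1].

Our proof uses none of these tools. It has two steps.

1. Let $\widetilde L$ be the function field of the universal cover of $X$, and let $L_s\subset\widetilde L$ be the field fixed by $s(G_k)$. We show that every invariant Kummer class of $\widetilde L$ comes from $L_s$ (Proposition 2.1). Both parts of Theorem A, and Theorem B, follow from this.
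2. Step 1 needs Theorem D for the finite étale covers of $X$. Divisor classes of a germ give points of a compact space of matrices over $\mathbb Z_p[[t]]$, and nearby points define isomorphic modules. So there are finitely many classes (Proposition 3.2). The affinoid case follows by completing at the singular points of a model.

Besides textbook commutative algebra and Galois cohomology, the proof of Theorem A uses Tate's local duality, the finiteness of class numbers of function fields over finite fields, and the excellence of $\mathbb Z_p\langle t\rangle$. Theorem B also uses the Roquette–Lichtenbaum theorem. Section 3 is independent of §1 and §2. Theorem C of [Saïdi], a criterion for geometricity deduced there from [Saïdi2], is a separate statement and is not treated here.

Several ideas come from earlier work. That the finiteness of Pic is the reason for Theorem A is Saïdi's insight ([Saïdi2], §5, and [Saïdi]). The limit argument that ends §1 is also his. Studying a section through the Brauer group of its fixed field is standard (cf. [Pop–Stix]). Proposition 1.1 is a variant of known relations between abelian birational sections, the elementary obstruction and relative Brauer groups (cf. [Esnault–Wittenberg], [Borovoi–Colliot-Thélène–Skorobogatov], Theorem 2.5, and the recent [Choi]). Class groups of affinoid curves were already studied in [van der Put].

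Lemma 3.1 is the lifting lemma of [Maranda], familiar from the local Jordan–Zassenhaus theorem. Its iteration along a system of parameters comes from the theory of Cohen–Macaulay modules (cf. [Yoshino], Chapter 6). Spaces of matrix representations of such modules are used in [Dao–Shipman] in a graded setting. We do not know of an earlier proof of Proposition 3.2 along these lines.

Finally, the preprint [OpenAI] announces a proof of the $p$-adic section conjecture itself. That much stronger statement implies Theorem A(ii), and Theorem B for hyperbolic $Y$. We do not use it.

### Notations

- $k$ is a finite extension of $\mathbb Q_p$. The absolute Galois group of a field $K$ is $G_K$. Sections and cocycles are continuous, and cohomology of schemes is étale cohomology.

- An **affinoid curve** is $\operatorname{Sp}A$, with $A$ a smooth one-dimensional affinoid $k$-algebra. It has the same line bundles and finite étale covers as $\operatorname{Spec}A$, and we work with $X=\operatorname{Spec}A$.

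- A **formal $p$-adic germ** is $X=\operatorname{Spec}B[1/p]$, where $B\supset\mathcal O_k$ is a two-dimensional normal complete noetherian local ring which dominates $\mathcal O_k$ and has the same residue field.

- In both cases $X$ is assumed geometrically connected over $k$. It then satisfies the following condition.

  **(∗)** *$X=\operatorname{Spec}B[1/p]$, where $B$ is a normal domain which is a finite extension of $R=\mathbb Z_p\langle t\rangle$ or of $R=\mathbb Z_p[[t]]$.*

  For a germ, complete $p$ to a system of parameters $(p,t)$. For an affinoid, Noether normalisation makes $A$ finite over $\mathbb Q_p\langle t\rangle$, and we take for $B$ the integral closure of $\mathbb Z_p\langle t\rangle$ in $\operatorname{Frac}A$. Here we use that the integral closure of a normal noetherian domain in a finite separable extension is finite.

  For the same reason, **(∗) passes to connected finite étale covers**. Under (∗), $p$ lies in the Jacobson radical of $B$, and $B[1/p]$ is a Dedekind domain.

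- $L$ is the function field of $X$. We fix an algebraic closure $\overline L\supset\bar k$, which provides all base points. The maximal subextension of $\overline L/L$ unramified over $X$ is $\widetilde L$. Thus $\bar k\subset\widetilde L$, and
$$G_X=G_L,\qquad \mathcal H_X=G_{\widetilde L},\qquad \pi_1(X)=\operatorname{Gal}(\widetilde L/L).$$

- A **$k$-compactification** of $X$ is a smooth, proper, geometrically connected $k$-curve $Y$ such that either $\operatorname{Sp}A$ is an open affinoid of $Y^{\rm rig}$, or $B$ is the completed local ring of a normal proper model of $Y$ at a closed point. It is **hyperbolic** if its genus is at least $2$.

  We only use the resulting morphism of $k$-schemes $X\to Y$, which induces $\pi_1(X)\to\pi_1(Y)$. In the affinoid case this morphism exists because $Y$ is projective, and a line bundle with generating sections on $\operatorname{Sp}A$ is the same as one on $\operatorname{Spec}A$.

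- Let $Y$ be hyperbolic and $s_Y$ a section of $\pi_1(Y)\to G_k$. Let $k'/k$ be finite, and let $Y'\to Y_{k'}$ be a **neighbourhood** of $s_Y|_{G_{k'}}$, that is, a pointed connected finite étale cover with $s_Y(G_{k'})\subset\pi_1(Y')$. Since $Y'$ is a $K(\pi,1)$, we have a map
$$s_Y^*:H^2(Y',\hat{\mathbb Z}(1))\cong H^2(\pi_1(Y'),\hat{\mathbb Z}(1))\longrightarrow H^2(G_{k'},\hat{\mathbb Z}(1)).$$
  The section $s_Y$ is **uniformly orthogonal to Pic** if, for all such $k'$ and $Y'$, this map kills the Picard part $\varprojlim_n\operatorname{Pic}(Y')/n$ (cf. [Saïdi1], Definition 1.4.1).

## §1. Geometrically abelian Galois groups

In this section $K/k$ is any field extension such that $k$ is algebraically closed in $K$. Put $\widetilde K=K\bar k$, $H=G_{\widetilde K}$ and $E=G_K/\overline{[H,H]}$, so that we have an exact sequence
$$1\to H^{\rm ab}\to E\to G_k\to1 .$$

We use two theorems of Tate ([Neukirch–Schmidt–Wingberg], (7.1.8) and (7.2.6)). If $M$ is a finite $G_k$-module killed by $n$, then $H^1(G_k,M)$ is finite, and the pairing
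$$H^2(G_k,M)\times\operatorname{Hom}_{G_k}(M,\mu_n)\to H^2(G_k,\mu_n)\cong\mathbb Z/n,\qquad(e,\chi)\mapsto\chi_*e\tag{1.1}$$
is perfect.

**Proposition 1.1.** *Assume that, for every $n\ge1$, each $G_k$-invariant class in $\widetilde K^\times/\widetilde K^{\times n}$ has a representative in $K^\times$. Then:*

*(i) The inflation map $H^2(G_k,\mu_n)\to H^2(G_K,\mu_n)$ is injective for all $n$. Equivalently, $\operatorname{Br}(k)\to\operatorname{Br}(K)$ is injective.*

*(ii) The projection $E\to G_k$ has a section.*

*Proof.* Consider the inflation–restriction sequence
$$H^1(G_K,\mu_n)\to H^1(H,\mu_n)^{G_k}\xrightarrow{\ \rm tg\ }H^2(G_k,\mu_n)\to H^2(G_K,\mu_n).$$
By Kummer theory, the hypothesis says that the first map is onto. Hence $\operatorname{tg}=0$, which proves (i).

Let $M$ be a finite quotient of the $G_k$-module $H^{\rm ab}$, killed by $n$ say. The corresponding quotient $E_M$ of $E$ is an extension of $G_k$ by $M$, with class $e_M\in H^2(G_k,M)$. Every $\chi\in\operatorname{Hom}_{G_k}(M,\mu_n)$ defines an element of $H^1(H,\mu_n)^{G_k}$. The usual formula for the transgression ([Neukirch–Schmidt–Wingberg], (2.4.4)) gives
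$$\chi_*e_M=\pm\operatorname{tg}(\chi)=0 .$$
By (1.1), $e_M=0$.

The set of sections of $E_M\to G_k$ is therefore non-empty. It is finite, because $M$ and $H^1(G_k,M)$ are finite. Now $E=\varprojlim_M E_M$, and a cofiltered limit of non-empty finite sets is non-empty. This proves (ii). ∎

## §2. Cuspidally abelian liftings of sections

Let $X$ be a geometrically connected $k$-scheme satisfying (∗), and let $s$ be a section of $\pi_1(X)\to G_k$. Put $\Gamma=s(G_k)$ and $L_s=\widetilde L^{\,\Gamma}$. Since $\Gamma=\operatorname{Gal}(\widetilde L/L_s)$ maps isomorphically to $G_k$, the field $k$ is algebraically closed in $L_s$, and $L_s\bar k=\widetilde L$.

**Proposition 2.1.** *For every $n\ge1$, each $\Gamma$-invariant class in $\widetilde L^\times/\widetilde L^{\times n}$ has a representative in $L_s^\times$. Hence Proposition 1.1 applies to $K=L_s$.*

*Proof.* Let $V$ be the set of valuations of $\widetilde L$ that extend the normalised valuation at some closed point of $X$. They are trivial on $\bar k$. They take values in $\mathbb Z$, since $\widetilde L$ is unramified over $X$. For $u\in\widetilde L^\times$ and $r\ge1$ we have
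$$u\in\widetilde L^{\times r}\iff r\mid v(u)\ \text{ for all }v\in V.\tag{2.1}$$
The implication $\Rightarrow$ is clear. For the converse, view $u$ as a rational function on a connected finite étale cover of $X$. Near each closed point it is a unit times an $r$-th power, and $r$ is invertible on $X$. So adjoining $u^{1/r}$ gives an unramified extension, and $u^{1/r}\in\widetilde L$.

Now let $f\in\widetilde L^\times$ represent an invariant class modulo $n$-th powers. Choose a finite Galois extension $L'/L$ inside $\widetilde L$ containing $f$, and put $L''=L'\cap L_s$. Let $X'$ and $X''$ be the normalisations of $X$ in $L'$ and $L''$. The cover $X'\to X''$ is étale, and $\Gamma$ acts transitively on each of its fibres.

By (2.1), the divisor of $f$ on $X'$ is $\Gamma$-invariant modulo $n$. It is therefore congruent modulo $n$ to the pull-back of a divisor $D$ on $X''$.

Since $X''$ satisfies (∗), its Picard group is finite (Theorem 3.3). So $mD=\operatorname{div}(h)$ for some $m\ge1$ and some $h\in L''^\times\subset L_s^\times$. By (2.1), $h=g^m$ with $g\in\widetilde L^\times$. For $v\in V$, the integer $v(g)$ is the multiplicity of $D$ at the point below $v$. Hence
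$$v(g)\equiv v(f)\pmod n\qquad\text{for all }v\in V.\tag{2.2}$$

As $\Gamma$ fixes $h$, the map $\sigma\mapsto s(\sigma)(g)/g$ is a cocycle of $G_k$ with values in $\mu_m\subset\bar k^\times$. By Hilbert's Theorem 90 it equals $\sigma\mapsto\sigma(c)/c$ for some $c\in\bar k^\times$. Then $g/c\in L_s^\times$. By (2.2) and (2.1), $g/c$ and $f$ have the same class modulo $\widetilde L^{\times n}$. ∎

*Proof of Theorem A(i).* The inverse image of $s(G_k)$ in $G_X$ is $G_{L_s}$, and $\mathcal H_X=G_{L_s\bar k}$. So the inverse image of $s(G_k)$ in $G_X^{(\mathrm{c\text{-}ab})}$ is the group $E$ of §1 for $K=L_s$. The liftings of $s$ are exactly the sections of
$$1\to\mathcal H_X^{\rm ab}\to E\to G_k\to1 .$$
One exists by Propositions 2.1 and 1.1(ii). As for any split extension with abelian kernel, the $\mathcal H_X^{\rm ab}$-conjugacy classes of sections form a torsor under $H^1(G_k,\mathcal H_X^{\rm ab})$. ∎

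*Proof of Theorem A(ii).* Let $k'/k$ be finite, and let $Y'\to Y_{k'}$ be a neighbourhood of $s_Y|_{G_{k'}}$. We use only (∗) and the morphism $X\to Y$, and both survive base change to $k'$. So we may assume $k'=k$.

The morphism $\operatorname{Spec}L_s\to X\to Y$ induces on fundamental groups the composite
$$G_{L_s}\twoheadrightarrow G_k\xrightarrow{\ s_Y\ }\pi_1(Y')\subset\pi_1(Y).$$
It therefore lifts to a pointed morphism $j:\operatorname{Spec}L_s\to Y'$, and $j^*$ is the composite
$$H^2(Y',\mu_n)\cong H^2(\pi_1(Y'),\mu_n)\xrightarrow{\ s_Y^*\ }H^2(G_k,\mu_n)\xrightarrow{\ \inf\ }H^2(G_{L_s},\mu_n).$$
Line bundles on $\operatorname{Spec}L_s$ are trivial, so $j^*$ kills $\operatorname{Pic}(Y')/n$. The map $\inf$ is injective by Propositions 2.1 and 1.1(i). Hence $s_Y^*$ kills $\operatorname{Pic}(Y')/n$ for every $n$. The assertion follows because $H^2(G_k,\hat{\mathbb Z}(1))=\varprojlim_nH^2(G_k,\mu_n)$. ∎

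*Proof of Theorem B.* Let $s$ be a section and $Y$ a $k$-compactification of $X$. The map $\operatorname{Br}(k)\to\operatorname{Br}(L_s)$ is injective and factors through $\operatorname{Br}(Y)$. So $\operatorname{Br}(k)\to\operatorname{Br}(Y)$ is injective.

The Roquette–Lichtenbaum theorem ([Lichtenbaum], Theorem 3) says that, for a smooth proper geometrically connected curve $Y$ over a $p$-adic field, the kernel of this map has order $\operatorname{index}(Y)$. Hence $\operatorname{index}(Y)=1$. ∎

## §3. Picard groups of affinoids and formal germs

It remains to prove the finiteness statement used in Proposition 2.1. We write $\operatorname{Cl}$ for the divisor class group of a normal noetherian domain. Its elements are the isomorphism classes of divisorial ideals.

**Lemma 3.1 (Maranda).** *Let $M$ and $N$ be modules over a commutative ring $B$, and let $z\in B$. Assume that multiplication by $z$ is injective on $N$, and that on $M$ it factors through a free module. Then for every homomorphism $\varphi:M\to N/z^2N$ there is a homomorphism $\psi:M\to N$ with $\psi\equiv\varphi\pmod{zN}$.*

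*Proof.* The map $z\varphi$ factors through a free module, so it lifts to a map $\theta:M\to N$. The image of $\theta$ lies in $zN$, so $\theta=z\psi$ for a unique homomorphism $\psi$. Now cancel $z$ in the congruence $z\psi\equiv z\varphi\pmod{z^2N}$. ∎

**Proposition 3.2.** *Let $B$ be a two-dimensional normal complete noetherian local domain of characteristic $0$, with finite residue field of characteristic $p$. Then $\operatorname{Cl}(B)$ is finite.*

*Proof.* A system of parameters $(p,t)$ makes $B$ a finite extension of $R=\mathbb Z_p[[t]]$. Let $d=[\operatorname{Frac}B:\operatorname{Frac}R]$, and let $\Omega$ be the set of $R$-algebra homomorphisms
$$\rho:B\to\operatorname{Mat}_d(R).$$
Evaluation at $e$ generators of the $R$-module $B$ identifies $\Omega$ with a subset of $\operatorname{Mat}_d(R)^e$ defined by polynomial equations. As $R$ is profinite, $\Omega$ is **compact**. Write $M_\rho$ for $R^d$, viewed as a $B$-module through $\rho$.

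A divisorial ideal of $B$ is reflexive, so it has depth $2$. By the Auslander–Buchsbaum formula it is free over $R$, of rank $d$. It is thus isomorphic to some $M_\rho$. By compactness, it suffices to show that **the isomorphism class of $M_\rho$ is locally constant on $\Omega$**.

Fix $\rho$ and put $M=M_\rho$. The module $M$ embeds in $M\otimes_R\operatorname{Frac}R$, which is a one-dimensional vector space over $\operatorname{Frac}B$. So $M$ is isomorphic to a non-zero fractional ideal $I$.

The local rings of $B$ at non-maximal primes are principal ideal domains, so the ideal $I\cdot(B:I)$ lies in no such prime. It therefore contains $x=p^c$ and $y=t^c$ for some $c\ge1$.

If $z=\sum_{i=1}^ra_ib_i$ with $a_i\in I$ and $b_i\in(B:I)$, then multiplication by $z$ on $I$ is the composite
$$I\xrightarrow{\ (b_i)\ }B^r\xrightarrow{\ (a_i)\ }I .$$
Hence multiplication by $x$ and multiplication by $y$ on $M$ both factor through free $B$-modules.

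The $\rho'\in\Omega$ with $\rho'\equiv\rho\pmod{(x^2,y^2)}$ form an open neighbourhood of $\rho$. Take such a $\rho'$ and put $N=M_{\rho'}$. The identity of $R^d$ induces a $B$-linear surjection
$$\varphi:M\to N/(x^2,y^2)N .$$
Since $N$ is free over $R$, multiplication by $y$ is injective on $N/x^2N$, and multiplication by $x$ is injective on $N$.

Apply Lemma 3.1 to $\varphi$, with the element $y$ and the module $N/x^2N$. This gives a map $M\to N/x^2N$. Apply the lemma to that map, with the element $x$ and the module $N$. We obtain a $B$-linear map $\psi:M\to N$ with
$$\psi\equiv\varphi\pmod{(x,y)N}.$$
By Nakayama's lemma $\psi$ is surjective. Both modules are free of rank $d$ over $R$, so $\psi$ is an isomorphism. ∎

The following statement contains Theorem D.

**Theorem 3.3.** *If $X=\operatorname{Spec}B[1/p]$ satisfies (∗), then $\operatorname{Pic}(X)$ is finite.*

*Proof.* The group $\operatorname{Pic}(X)=\operatorname{Cl}(B[1/p])$ is a quotient of $\operatorname{Cl}(B)$, so we show that $\operatorname{Cl}(B)$ is finite.

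If $R=\mathbb Z_p[[t]]$, then $B$ is a domain finite over a complete local ring. It is therefore complete and local, and Proposition 3.2 applies.

Let $R=\mathbb Z_p\langle t\rangle$. This ring is excellent ([Valabrega], Theorem 9), hence so is $B$. The singular locus of the two-dimensional normal ring $B$ is therefore a finite set of maximal ideals $\mathfrak m_1,\dots,\mathfrak m_q$ of height $2$, and the completions $\widehat B_{\mathfrak m_i}$ are normal. Their residue fields are finite, since $p\in\mathfrak m_i$ and $B/pB$ is finite over $\mathbb F_p[t]$.

A divisorial ideal is free at every regular point, and it is free at $\mathfrak m_i$ as soon as its completion there is free. So flat base change gives an exact sequence
$$0\to\operatorname{Pic}(B)\to\operatorname{Cl}(B)\to\prod_{i=1}^q\operatorname{Cl}(\widehat B_{\mathfrak m_i}).$$
The last term is finite by Proposition 3.2.

It remains to treat $\operatorname{Pic}(B)$. Put $C=(B/pB)_{\rm red}$. The kernel of $B\to C$ lies in the Jacobson radical, so $\operatorname{Pic}(B)\to\operatorname{Pic}(C)$ is injective by Nakayama's lemma.

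Now $\operatorname{Spec}C$ is a reduced affine curve over $\mathbb F_p$. Let $C'$ be the normalisation of $C$, with conductor $\mathfrak c$. The group $\operatorname{Pic}(C')$ is finite, by the finiteness of class numbers of global function fields. The kernel of $\operatorname{Pic}(C)\to\operatorname{Pic}(C')$ is a quotient of the finite group $(C'/\mathfrak c)^\times$. Hence $\operatorname{Pic}(C)$ is finite, and so are $\operatorname{Pic}(B)$ and $\operatorname{Cl}(B)$. ∎

## References

[Borovoi–Colliot-Thélène–Skorobogatov] Borovoi, M., Colliot-Thélène, J.-L., Skorobogatov, A. N., The elementary obstruction and homogeneous spaces, Duke Math. J. 141 (2008), 321–364.

[Choi] Choi, D., Geometrically abelian sections on higher-dimensional varieties, arXiv:2610.12344.

[Dao–Shipman] Dao, H., Shipman, I., Representation schemes and rigid maximal Cohen–Macaulay modules, arXiv:1507.06042.

[Esnault–Wittenberg] Esnault, H., Wittenberg, O., On abelian birational sections, J. Amer. Math. Soc. 23 (2010), 713–724.

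[Lichtenbaum] Lichtenbaum, S., Duality theorems for curves over $p$-adic fields, Invent. Math. 7 (1969), 120–136.

[Maranda] Maranda, J.-M., On $\mathfrak P$-adic integral representations of finite groups, Canad. J. Math. 5 (1953), 344–355.

[Neukirch–Schmidt–Wingberg] Neukirch, J., Schmidt, A., Wingberg, K., Cohomology of number fields, second edition, Grundlehren 323, Springer, 2008.

[OpenAI] OpenAI, The $p$-adic section conjecture, preprint, 24 September 2026, github.com/openai/math.

[Pop–Stix] Pop, F., Stix, J., Arithmetic in the fundamental group of a $p$-adic curve: on the $p$-adic section conjecture for curves, arXiv:1111.1354.

[Saïdi] Saïdi, M., Local sections of arithmetic fundamental groups of $p$-adic curves, arXiv:2310.19556.

[Saïdi1] Saïdi, M., The cuspidalisation of sections of arithmetic fundamental groups, Adv. Math. 230 (2012), 1931–1954. See also Good sections of arithmetic fundamental groups, arXiv:1010.1313, where the condition of Definition 1.4.1 is called "uniformly good".

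[Saïdi2] Saïdi, M., The cuspidalisation of sections of arithmetic fundamental groups II, Adv. Math. (2019), 106737; arXiv:1909.08318.

[Valabrega] Valabrega, P., A few theorems on completion of excellent rings, Nagoya Math. J. 61 (1976), 127–133.

[van der Put] van der Put, M., The class group of a one-dimensional affinoid space, Ann. Inst. Fourier 30 (1980), no. 4, 155–164.

[Yoshino] Yoshino, Y., Cohen–Macaulay modules over Cohen–Macaulay rings, London Math. Soc. Lecture Note Series 146, Cambridge University Press, 1990.
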